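\documentclass[showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Optimal superstatistical analysis of time series and the minimal separation of time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabassa and Beck found $\chi^2$-superstatistics in sea-level differences by extracting the inverse variance $\beta$ from slices of a record and comparing its histogram with candidate laws in Kolmogorov-Smirnov distance. We determine how accurately any method can recover the law of $\beta$ in this distance, for a class of laws that contains the three usual superstatistics. For $n$ observations, a long time scale $T$ and a H\"older exponent $H$ of $\ln\beta$, the optimal error is of order $(T/n)^{1/2}+n^{-1/2+(1+o(1))\ln\ln T/(2H\ln T)}$. With $N=n/T$, the accuracy $N^{-1/2}$ of a direct measurement of $\beta$ therefore becomes attainable at $\ln T\sim\sqrt{\ln N\ln\ln N/(2H)}$, and not below. A histogram with slices of prescribed length needs $T$ to be a power of $N$. The optimal estimator is explicit and requires no knowledge of either time scale. The results are asymptotic theorems, and no data are reanalysed.
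\end{abstract}

\maketitle

\section{Introduction}

Heavy tails in driven systems often arise because a locally Gaussian signal has a variance that drifts in time. Superstatistics \cite{BC} describes such a signal through the distribution of the local inverse variance $\beta$, which is commonly of $\chi^2$, inverse $\chi^2$ or lognormal type. Since $\beta$ is hidden, its distribution has to be inferred. The standard procedure \cite{BCS,VB} cuts the series into slices, computes one value of $\beta$ per slice and forms a histogram. It relies on $\beta$ changing much more slowly than the signal relaxes.

Environmental records are a major field of application. Rabassa and Beck \cite{RB} studied five UK tide gauges and ranked the three classes by their Kolmogorov-Smirnov (K-S) distance from the histogram. For differences of the non-tidal residual the $\chi^2$ class came first at four sites. The exception, Dover, had the weakest time scale separation. Sch\"afer et al.\ \cite{water} later used slices to study river water quality. Sattin \cite{sattin} warned that an inferred distribution of $\beta$ can depend on how it is measured. More recently Davis \cite{davis} reconstructed it from logarithmic moments by maximum entropy, and Lonardi et al.\ \cite{grid} inferred the slow variable of a power grid by maximum likelihood.

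The strongest error bounds known to us come from the statistics of stochastic volatility, where there are two approaches. The first deconvolves single observations and makes no use of the slowness of $\beta$. Van Es et al.\ \cite{vanes} obtained logarithmic rates in this way. For independent data and a Mellin transform decaying like $e^{-b|\omega|}$, Belomestny and Schoenmakers \cite{BS} estimated the density at the rate $n^{-b/(\pi+2b)}$, up to logarithms. For a $\chi^2$ law this is about $n^{-1/4}$. The second approach uses slices. Li et al.\ \cite{LTT} bounded the error of the histogram by nearly $T^{-1/4}$ for diffusive volatility, where $T$ is the number of observations per long time scale. Christensen et al.\ \cite{CTV} developed goodness-of-fit tests for the stationary law, and bias corrections for smooth functionals were given in \cite{JR,LLX}. These slice results allow jumps and need little smoothness of the law, but their error bounds are powers of $T$. For a record of $N$ long time scales, the bounds of both approaches reach the sampling error $N^{-1/2}$ only if $T$ is at least a power of $N$.

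In this paper we ask: a) what is the smallest K-S error that any method can achieve; b) which method achieves it; c) how much time scale separation is needed for the error $N^{-1/2}$; and d) how well can $\chi^2$-superstatistics be confirmed with less. The answer to c) is
\[
T=\exp\left[(1+o(1))\sqrt{\frac{\ln N\,\ln\ln N}{2H}}\right],
\]
where $H$ is the H\"older exponent of $\ln\beta$. This is smaller than every power of $N$, and the constant in the exponent is sharp. In Section \ref{sec:model} we define the model and the estimator. In Section \ref{sec:analysis} we prove matching upper and lower bounds, answer a)--d), and return to the sea-level data. Section \ref{sec:concl} concludes.

\section{Superstatistical analysis of time series}
\label{sec:model}

\subsection{The superstatistical model}

Time is measured in sampling intervals, which are 15 minutes in \cite{RB}. We observe
\[
u_i=\xi_i/\sqrt{\beta_i},\qquad i=1,\dots,n,
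\]
and write $V_i=1/\beta_i$ and $x_i=\ln V_i$. All $x_i$ have the same distribution function $F$, with characteristic function $\varphi(\omega)=\E V_i^{\ii\omega}$. The K-S distance is $\|F-G\|=\sup_x|F(x)-G(x)|$; it is the same for $x$ as for $\beta$. We denote by $F_n$ the empirical distribution function of $x_1,\dots,x_n$. This is what an observer who could measure $\beta$ directly would report.

Fix constants $0<H\le1$, $0<b<\pi/2$, $\tau>0$ and $A$. Let $T\le n/2$ be a positive integer and put $N=n/T$. The class $\mathcal M(n,T)$ consists of all models with the following properties.

\begin{description}
\item[(A1) Local equilibrium.] Given the whole path of $\beta$, the vector $\xi$ is Gaussian with zero mean and unit variances. Its correlations are at most $Ae^{-|i-j|/\tau}$ in absolute value.
\item[(A2) Slow variation.] For all $i,j$ and $r\ge0$,
\[
P\left(|x_i-x_j|>Ar\,(|i-j|/T)^H\right)\le2e^{-r}.
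\]
\item[(A3) Smooth law.] $|\varphi(\omega)|\le Ae^{-b|\omega|}$ for all real $\omega$.
\item[(A4) Finite memory.] $\E\|F_n-F\|\le AN^{-1/2}$.
\end{description}

The short time scale $\tau$ is fixed, so $T$ also measures the separation of time scales. Diffusive fluctuations of $\ln\beta$ correspond to $H=1/2$. We do not assume that $\beta$ is Markovian or piecewise constant.

A $\chi^2$ law for $\beta$, with shape $s$ (half the number of degrees of freedom) and rate $\lambda$, gives $x$ the density and characteristic function
\begin{equation}
\label{eq:chi}
f(x)=\frac{\lambda^s}{\Gamma(s)}\exp(-sx-\lambda e^{-x}),\qquad
\varphi(\omega)=\lambda^{\ii\omega}\,\frac{\Gamma(s-\ii\omega)}{\Gamma(s)} .
\end{equation}
By Stirling's formula, (A3) holds for every $b<\pi/2$ and a suitable $A$. The same is true for the inverse $\chi^2$ class, where $x$ changes sign, and for the lognormal class, where $x$ is Gaussian.

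Each of these laws occurs in $\mathcal M(n,T)$ when $A$ is large enough. To see this, take independent standard Gaussian variables $\zeta_l$ and set
\begin{equation}
\label{eq:gamma}
\gamma_i=\sqrt{\frac{2}{T+1}}\sum_{l=1}^{T}\sin\left(\frac{\pi l}{T+1}\right)\zeta_{i+l}.
\end{equation}
This process is stationary with unit variance. Its correlations $\rho_j$ are nonnegative and vanish for $j\ge T$. Comparing neighbouring weights gives $\E(\gamma_i-\gamma_j)^2\le2\pi^2(i-j)^2/T^2$. Let $\Phi$ be the standard normal distribution function, and put
\begin{equation}
\label{eq:y}
y_i=G(\gamma_i),\qquad G=F^{-1}\circ\Phi ,
\end{equation}
so that $y_i$ has law $F$. In all three classes $f$ is log-concave, which implies $f\ge c\min(F,1-F)$. The Mills ratio bound then gives $|G'(\gamma)|\le C(1+|\gamma|)$, and hence
\[
|y_i-y_j|\le C(1+|\gamma_i|+|\gamma_j|)\,|\gamma_i-\gamma_j| .
\]
A product of two variables with Gaussian tails has an exponential tail, so $y$ satisfies (A2) for every $H\le 1$. Property (A4) holds whenever $x_i,x_{i+T},x_{i+2T},\dots$ are independent for each $i$: one applies the Dvoretzky-Kiefer-Wolfowitz inequality to each of these $T$ subsequences and averages.

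We define the optimal error $R(n,T)$ as the infimum of all $r$ for which some estimator $\widehat F$, computed from $u_1,\dots,u_n$, satisfies
\[
P(\|\widehat F-F\|>r)\le 1/4\quad\text{for every model in }\mathcal M(n,T).
\]
All limits are taken as $n\to\infty$ with
\begin{equation}
\label{eq:regime}
\ln T/\ln\ln n\to\infty .
\end{equation}
We abbreviate
\[
L=\ln n,\qquad Q=\frac{\ln n\,\ln\ln T}{2H\ln T}.
\]
The letters $c,C$ denote positive constants independent of $n$ and $T$. In lower bounds, $A$ is assumed large enough for the class to contain the examples used.

\subsection{Tools for data analysis}

\subsubsection{The slice histogram}

Let $\langle u^2\rangle_\Delta$ be the mean of $u_i^2$ over a slice of length $\Delta$, and let $F^\Delta$ be the empirical distribution function of $\ln\langle u^2\rangle_\Delta$ over all slices. Short slices are noisy, while long slices average out changes of $\beta$. No prescribed length avoids both effects.

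\begin{proposition}
\label{prop:slice}
For every $\delta>0$ there is $c>0$ such that, for all large $T$ and every $\Delta\le n$, some model in $\mathcal M(n,T)$ has
\[
\E\|F^\Delta-F\|\ge\|\E F^\Delta-F\|\ge c\,T^{-2H-\delta}.
\]
\end{proposition}

\begin{proof}
Let $a=T^{-H}$, and let the $\xi_i$ and $w_i$ be independent standard Gaussian variables. Consider the models $x_i=\gamma_i$ and $x_i=\sqrt{1-a^2}\,\gamma_i+aw_i$. Both belong to the class and have $F=\Phi$, so $\E V_i^2=e^2$. In the first model
\[
\E\langle u^2\rangle_\Delta^2=\frac{3e^2}{\Delta}+\frac1{\Delta^2}\sum_{i\ne j}e^{1+\rho_{|i-j|}},
\]
and in the second $\rho$ is replaced by $(1-a^2)\rho$.

For $\Delta=1$ this moment is $3e^2$. For $\Delta\ge4T$ at least half of the pairs have $\rho=0$, so it is below $e^2-1$. For $2\le\Delta<4T$ a fixed fraction of the pairs have $|i-j|\le T/5$ and hence $\rho\ge1/2$, so the two models give values that differ by at least $ca^2$. In every case one model has $|\E\langle u^2\rangle_\Delta^2-\E V_i^2|\ge ca^2$.

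All moments of $\langle u^2\rangle_\Delta$ are bounded uniformly in $\Delta$, by Jensen's inequality. Write the two second moments as integrals of tail probabilities and cut the integrals at a level $B$. For every $p>2$ this gives
\[
ca^2\le B^2\|\E F^\Delta-F\|+C_pB^{2-p}.
\]
Choosing $B$ so that the last term is $ca^2/2$ yields a lower bound of order $a^{2p/(p-2)}$. Now take $p$ large.
\end{proof}

Thus the histogram can have mean error $O(N^{-1/2})$ on the class only if $T\ge N^{1/(4H)-o(1)}$.

\subsubsection{An estimator with bias of arbitrarily high order}

We estimate $V_i^{\ii\omega}$ for each $i$, average over $i$, and invert the Fourier transform. Put
\[
\Omega=L/b,\qquad M=\lceil4\Omega^2\rceil,\qquad m=2M,\qquad g=\lceil L^2\rceil,\qquad d=(m+1)g .
\]
For $i\le n'=n-mg$ let
\[
S_i=\sum_{l=1}^m u_{i+lg}^2,\qquad \mu(z)=2^z\,\frac{\Gamma(M+z)}{\Gamma(M)} .
\]
Here $\mu(z)$ is the moment of order $z$ of a $\chi^2$ variable with $m$ degrees of freedom. For an integer $1\le K\le\Omega$ and $z=\ii\omega$, define
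\begin{equation}
\label{eq:psi}
\psi_{K,i}(\omega)=\sum_{k=0}^K\binom zk\sum_{j=0}^k\binom kj(-1)^{k-j}\,
\frac{u_i^{2j}}{(2j-1)!!}\,\frac{S_i^{\,z-j}}{\mu(z-j)},
\end{equation}
with $(-1)!!=1$. Let $\widehat\varphi_K$ be the average of $\psi_{K,i}$ over $i\le n'$, and let
\begin{equation}
\label{eq:inv}
\widehat F_K(x)=\frac12-\frac1\pi\int_0^\Omega
\min\left(1,2-\frac{2\omega}{\Omega}\right)
\mathrm{Im}\left[e^{-\ii\omega x}\widehat\varphi_K(\omega)\right]\frac{d\omega}{\omega}.
\end{equation}
The integrand is bounded, because $\widehat\varphi_K$ is smooth and $\widehat\varphi_K(0)=1$.

The order $K$ is selected by Lepski's rule \cite{lepski}. Put
\[
W_K=(30\,\Omega/K)^K,\qquad r_K=2\Omega^2L\,W_K\sqrt{d/n}.
\]
Both increase with $K$ for $K\le\Omega$. Let $\widehat K$ be the smallest $K$ such that $\|\widehat F_K-\widehat F_{K'}\|\le2r_{K'}$ for all $K\le K'\le\Omega$. Our estimator is $\widehat F=\widehat F_{\widehat K}$. It depends on $n$ and $b$, but not on $T$, $\tau$, $H$ or $A$.

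Estimating the terms of a polynomial approximation without bias, and proving lower bounds by matching moments, are established ideas for nonlinear functionals; see Lepski et al.\ \cite{LNS}. Powers of a slice variance were normalised by $\chi^2$ moments by Mykland and Zhang \cite{MZ}. The particular feature of (\ref{eq:psi}) is that the sampling noise of $S_i$ does not enter the bias at all, even when the variances within the slice are unequal.

\section{Analysis of the attainable accuracy}
\label{sec:analysis}

\subsection{Analysis of the estimator}

We first treat one term of (\ref{eq:psi}). We relabel $u_i,u_{i+g},\dots,u_{i+mg}$ as $u_0,u_1,\dots,u_m$ and drop the index $i$.

\begin{lemma}
\label{lem:block}
Let $u_0,\dots,u_m$ be independent centred Gaussian variables with fixed variances $V_l$ such that $|\ln(V_l/V_0)|\le\varepsilon\le1/2$. If $0\le\omega\le\Omega$ and $1\le K\le\Omega$, then
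\[
\left|\E\psi_K(\omega)-V_0^{\ii\omega}\right|\le\omega\,(4\Omega\varepsilon)^{K+1},\qquad
\left(\E\left|\psi_K(\omega)-V_0^{\ii\omega}\right|^2\right)^{1/2}\le2\omega W_K .
\]
\end{lemma}

\begin{proof}
Write $u_l=\sqrt{V_l}\,\xi_l$, $Z=\sum_{l=1}^m\xi_l^2$ and $D_l=\xi_l^2/Z$. The length and direction of a standard Gaussian vector are independent, so $Z$, $D=(D_1,\dots,D_m)$ and $\xi_0$ are independent. Moreover
\[
S=Z\,\overline V,\qquad \overline V=\sum_{l=1}^mD_lV_l .
\]
Since $\overline V$ is a convex combination of the $V_l$, the ratio $y=V_0/\overline V$ lies in $[e^{-\varepsilon},e^{\varepsilon}]$.

Given $D$, the variable
\[
\Lambda_j=\frac{u_0^{2j}}{(2j-1)!!}\frac{S^{z-j}}{\mu(z-j)}
=\overline V^{\,z}y^j\,\frac{\xi_0^{2j}}{(2j-1)!!}\,\frac{Z^{z-j}}{\mu(z-j)}
\]
has mean $\overline V^{\,z}y^j$. We obtain the exact identity
\begin{equation}
\label{eq:identity}
\E[\psi_K\mid D]=\overline V^{\,z}\sum_{k=0}^K\binom zk(y-1)^k .
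\end{equation}
The sum is the Taylor polynomial of $y^z$ at $y=1$, and $\overline V^{\,z}y^z=V_0^z$. The integral form of the remainder is bounded by
\[
\left|\binom z{K+1}\right|\,|y-1|^{K+1}\max(1,y^{-K-1})\le\left|\binom z{K+1}\right|(2\varepsilon)^{K+1}.
\]
For $1\le k\le\Omega+1$ we also have
\begin{equation}
\label{eq:binom}
\left|\binom zk\right|\le\frac{\omega(2\Omega)^{k-1}}{k!}.
\end{equation}
This proves the first bound.

For the second, note that $\E\xi_0^{4j}=(4j-1)!!\le4^j[(2j-1)!!]^2$. The product formula for the Gamma function gives, for $j\le K$,
\begin{align*}
\frac{\E|Z^{z-j}|^2}{|\mu(z-j)|^2}
&=\frac{\Gamma(M-2j)\Gamma(M)}{|\Gamma(M-j+\ii\omega)|^2}
=\prod_{l=1}^j\left(1+\frac{j}{M-j-l}\right)\prod_{l=0}^\infty\left(1+\frac{\omega^2}{(M-j+l)^2}\right)\\
&\le\exp\left(\frac{j^2}{M-2j}+\frac{\omega^2}{M-j-1}\right)\le e .
\end{align*}
The last step uses that both denominators are at least $2\Omega^2$. Hence the conditional $L^2$ norm of $\Lambda_j$ is at most $\sqrt e\,(2y)^j$. As $y\le2$, the inner sum in (\ref{eq:psi}) has norm at most $\sqrt e\,5^k$.

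The term $k=0$ is $\Lambda_0$. Its conditional variance is at most $e^{\omega^2/(M-1)}-1\le\omega^2$, and its conditional mean $\overline V^{\,z}$ is within $\omega$ of $V_0^z$. Using (\ref{eq:binom}), the norm of $\psi_K-V_0^z$ is at most
\[
2\omega+\frac{\omega\sqrt e}{2\Omega}\sum_{k=1}^K\frac{(10\Omega)^k}{k!}
\le2\omega\sum_{k=0}^K\frac{(10\Omega)^k}{k!}
\le2\omega\left(\frac{10e\,\Omega}{K}\right)^K\le2\omega W_K.\qedhere
\]
\end{proof}

The bias is governed by the change $\varepsilon$ of $\ln\beta$ over a block of length $d=O(L^4)$. This is $T^{-H}$ up to powers of $L$. An order $K\approx L/(2H\ln T)$ therefore reduces the bias to $n^{-1/2}$, at the price of a factor $W_K\approx(\ln T)^K=e^Q$ in the noise.

\begin{theorem}
\label{thm:upper}
With probability tending to one, uniformly over all models satisfying (A1)--(A3),
\[
\|\widehat F-F\|\le3\|F_n-F\|+\delta_n .
\]
Here $\delta_n=n^{-1/2}e^{(1+o(1))Q}$ if $\ln T\le L^{2/3}$, and $\delta_n=o(N^{-1/2})$ if $\ln T>L^{2/3}$.
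\end{theorem}

\begin{proof}
\emph{The path of $\beta$.} Put $\varepsilon=3AL(d/T)^H$. By (A2) and a union bound, with probability at least $1-2/n$ we have $|x_i-x_j|\le\varepsilon$ whenever $|i-j|\le d$. We condition on such a path. By (\ref{eq:regime}),
\[
\ln\frac1{4\Omega\varepsilon}=H\ln T-O(\ln L)=(1+o(1))H\ln T .
\]
Define
\[
K_*=\left\lceil\frac{L}{2\ln(1/(4\Omega\varepsilon))}\right\rceil .
\]
For large $n$ we have $\varepsilon\le1/2$ and $K_*\le\Omega$. For $K\ge K_*$ the bias in Lemma \ref{lem:block} is at most $\omega n^{-1/2}$.

\emph{The fast correlations.} Consider the $\xi_i$ with $i$ in one residue class modulo $g$. By (A1) their covariance matrix is $I+\Sigma$, where $\Sigma$ has Frobenius norm $\|\Sigma\|_2\le nAe^{-g/\tau}$. For large $n$, their relative entropy with respect to independent standard Gaussians is
\[
\tfrac12\left[\mathrm{tr}\,\Sigma-\ln\det(I+\Sigma)\right]\le\tfrac12\|\Sigma\|_2^2 .
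\]
By Pinsker's inequality, each class can be coupled to a vector of independent standard Gaussians. The probability that any of the $g$ couplings fails is at most $gnAe^{-g/\tau}=o(1)$. Each $\psi_{K,i}$ involves only one class, so we may compute it from the coupled variables. Independence between different classes will not be needed.

\emph{The noise.} Let $\varphi_{n'}(\omega)$ be the average of $V_i^{\ii\omega}$ over $i\le n'$. Group the indices $i$ by their residue modulo $d$. Within a group the blocks are disjoint and lie in one class modulo $g$, so the $\psi_{K,i}$ are independent. Apply Lemma \ref{lem:block} in each group and add the $d$ groups by the triangle inequality. For $K_*\le K\le\Omega$ this gives
\[
\E|\widehat\varphi_K(\omega)-\varphi_{n'}(\omega)|\le\omega n^{-1/2}+2\omega W_K\sqrt{d/n'}\le4\omega W_K\sqrt{d/n}.
\]
Let $\widetilde F$ be given by (\ref{eq:inv}) with $\varphi_{n'}$ in place of $\widehat\varphi_K$. Integrating over $\omega$, we get $\E\|\widehat F_K-\widetilde F\|\le2\Omega W_K\sqrt{d/n}$. By Markov's inequality and a union bound over $K$, with probability at least $1-1/L$,
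\[
\|\widehat F_K-\widetilde F\|\le r_K\quad\text{for all }K_*\le K\le\Omega .
\]
On this event $K_*$ satisfies the selection rule. Hence $\widehat K\le K_*$ and $\|\widehat F-\widehat F_{K_*}\|\le2r_{K_*}$, so that $\|\widehat F-\widetilde F\|\le3r_{K_*}$.

\emph{The smoothing.} The cutoff in (\ref{eq:inv}) is the Fourier transform of a kernel $J$, namely twice the Fej\'er kernel of bandwidth $\Omega$ minus that of bandwidth $\Omega/2$. In particular $\int|J|\le3$. The inversion formula for distribution functions gives $\widetilde F=J*F_{n'}$, so
\[
\|\widetilde F-J*F\|\le3\|F_{n'}-F\|\le3\|F_n-F\|+3d/n .
\]
By (A3), for large $n$,
\[
\|J*F-F\|\le\frac A\pi\int_{\Omega/2}^\infty e^{-b\omega}\frac{d\omega}\omega\le n^{-1/2}.
\]
The claimed inequality follows with $\delta_n=CL^5W_{K_*}n^{-1/2}$.

If $\ln T\le L^{2/3}$, then $K_*=(1+o(1))L/(2H\ln T)$. Therefore $\ln W_{K_*}=K_*(\ln\ln T+O(1))=(1+o(1))Q$, and also $\ln L=o(Q)$. If $\ln T>L^{2/3}$, then $K_*=O(L^{1/3})$ and $\ln(L^5W_{K_*})=O(L^{1/3}\ln L)=o(\ln T)$.
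\end{proof}

For the fixed order $K_*$, with the estimate clipped to $[0,1]$, the same proof gives the bound for the mean error, which is the criterion of Proposition \ref{prop:slice}.

\subsection{Analysis of hidden fluctuations of $\beta$}

We now show that the factor $e^Q$ cannot be avoided. Assumption (A2) allows $\ln\beta$ to jitter by $T^{-H}$ from one observation to the next. We shape this jitter so that it changes the law of $\beta$ but hardly changes the law of the data.

\begin{theorem}
\label{thm:lower}
Let $F_0$ correspond to a $\chi^2$ law for $\beta$, and let $\ln T\le L^{2/3}$. For large $n$ there are two stationary models $P_0,P_1$ in $\mathcal M(n,T)$ with the following properties.
\begin{enumerate}
\item The laws of $(u_1,\dots,u_n)$ under $P_0$ and $P_1$ are within total variation distance $1/4$.
\item Under $P_0$ the law of $x_i$ is exactly $F_0$.
\item Under $P_1$ it is at K-S distance at least $n^{-1/2}e^{(1-o(1))Q}$ from every law of the $\chi^2$ class.
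\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Construction.} Let $f$ and $\varphi_0$ be given by (\ref{eq:chi}). Choose $b<b'<\pi/2$ and then $1/\pi<\kappa<1/(2b')$. Put
\[
\omega_0=\kappa L,\qquad K=\left\lfloor\frac{\ln(8n)}{2H\ln T}\right\rfloor,\qquad
\alpha=(8n)^{-1/(2K)},\qquad a=\ln(1+\alpha).
\]
Then $a\le\alpha\le T^{-H}$, $K=o(L)$ and $\alpha(\omega_0+K)\to0$.

Let $p_K$ be the Legendre polynomial of degree $K$ shifted to $[0,1]$. It satisfies $|p_K|\le1$ and is orthogonal to all polynomials of lower degree. For $0\le w\le a$ put $v(w)=(e^w-1)/\alpha\in[0,1]$, and define
\[
\nu(w)=\tfrac a2\,v'(w)\,p_K(v(w)),\qquad q(t)=\tfrac12e^{-s}f(t)\cos(\omega_0t).
\]
We have $|\nu|\le1$ and $\int_0^a\nu=0$. Since $f(t+w)\ge e^{-s}f(t)$ for $0\le w\le1$, we also have $|q(t)|\le f(t+w)/2$.

Take the slow process $y_i$ of (\ref{eq:y}), with law $F_0$. Set $t_i=y_i-U_i$, where the $U_i$ are independent and uniform on $[0,a]$. The density of $t_i$ is $\bar f(t)=a^{-1}\int_0^af(t+w)\,dw$. Under $P_\eta$, with $\eta=0$ or $1$, given all the $t_i$, draw the $w_i$ independently from the probability densities
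\[
\frac{f(t_i+w)+\eta\,q(t_i)\nu(w)}{a\bar f(t_i)},\qquad0\le w\le a .
\]
Put $x_i=t_i+w_i$, and let the $\xi_i$ be independent standard Gaussians, independent of everything else.

Under $P_0$ the pair $(t_i,w_i)$ has density $f(t+w)/a$, so $x_i$ has law $F_0$. Under $P_1$ the law $F_1$ of $x_i$ has density at most $3f/2$. Its characteristic function is
\begin{equation}
\label{eq:phi1}
\varphi_1(\omega)=\varphi_0(\omega)+\frac{e^{-s}}4\left[\varphi_0(\omega+\omega_0)+\varphi_0(\omega-\omega_0)\right]I(\omega),
\end{equation}
where Rodrigues' formula and $K$ integrations by parts give
\begin{equation}
\label{eq:I}
I(\omega)=\frac12\int_0^1(1+\alpha v)^{\ii\omega}p_K(v)\,dv
=\frac{\alpha^K}2\binom{\ii\omega}K\int_0^1(1+\alpha v)^{\ii\omega-K}v^K(1-v)^K\,dv .
\end{equation}

\emph{Both models belong to the class.} Property (A1) is clear. Since $|x_i-y_i|\le a\le T^{-H}$, property (A2) passes from $y$ to $x$. The variables $x_i,x_{i+T},\dots$ are independent, which gives (A4). For (A3), put $\delta=b'-b$. We have $|\varphi_0(\omega)|\le Ce^{-b'|\omega|}$ and
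\[
\left|\binom{\ii\omega}K\right|\le\frac{(|\omega|+K)^K}{K!}\le\delta^{-K}e^{\delta(|\omega|+K)} .
\]
As $\alpha^K=(8n)^{-1/2}$, it follows that
\[
|\varphi_1(\omega)-\varphi_0(\omega)|\le C^K\,n^{b'\kappa-1/2}e^{-b|\omega|}=o(1)\,e^{-b|\omega|}.
\]
This proves (A3). It also shows that $F_1$ converges weakly to the continuous $F_0$, so $\|F_1-F_0\|\to0$.

\emph{The data are almost the same.} The sequence $(t_i)$ has the same law in both models. Given this sequence, the $u_i$ are independent. Let $\mathcal N_v$ be the centred Gaussian density with variance $1+\alpha v$. The conditional density $\pi_\eta$ of $u_ie^{-t_i/2}$ is a mixture of the $\mathcal N_v$ with $0\le v\le1$. In particular $\pi_0\ge\mathcal N_0/\sqrt2$, and
\[
\pi_1-\pi_0=\frac{q(t_i)}{2\bar f(t_i)}\int_0^1\mathcal N_v\,p_K(v)\,dv,\qquad |q|\le\bar f/2 .
\]
We use the Hermite expansion
\[
\frac{\mathcal N_v}{\mathcal N_0}=\sum_{j\ge0}(\alpha v)^j\frac{\mathrm{He}_{2j}}{2^jj!}.
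\]
The functions $\mathrm{He}_{2j}/(2^jj!)$ are orthogonal with respect to $\mathcal N_0$ and have squared norms $\binom{2j}{j}4^{-j}\le1$. Integration against $p_K$ removes all terms with $j<K$. Therefore
\[
\int\frac{(\pi_1-\pi_0)^2}{\pi_0}\le\frac{\sqrt2}{16}\sum_{j\ge K}\alpha^{2j}\le\alpha^{2K}=\frac1{8n}.
\]
The left side bounds the relative entropy of one observation, and relative entropies add. The total is at most $1/8$, so Pinsker's inequality proves the first claim.

\emph{The laws of $\beta$ are different.} Evaluate (\ref{eq:phi1}) at $\omega_0$. The square bracket tends to $1$. In (\ref{eq:I}) the factor $(1+\alpha v)^{\ii\omega_0-K}$ tends to $1$ uniformly in $v$. In addition,
\[
\left|\binom{\ii\omega_0}K\right|\ge\left(\frac{\omega_0}K\right)^K,\qquad
\int_0^1v^K(1-v)^Kdv\ge\frac{4^{-K}}{2K+1}.
\]
Consequently
\begin{equation}
\label{eq:gap}
|\varphi_1(\omega_0)-\varphi_0(\omega_0)|\ge\frac{c\,n^{-1/2}}{2K+1}\left(\frac{\omega_0}{4K}\right)^K=n^{-1/2}e^{(1+o(1))Q}.
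\end{equation}

Now let $F'$ be any law of the $\chi^2$ class, with characteristic function $\varphi'$. Fix a compact neighbourhood of the parameters $(s,\lambda)$ in $(0,\infty)^2$. Weak convergence of Gamma laws to a Gamma law forces convergence of the parameters. So if the parameters of $F'$ lie outside this neighbourhood, then $\|F'-F_0\|\ge c$ and hence $\|F'-F_1\|\ge c/2$. This is more than is claimed, because $Q=o(L)$.

Inside the neighbourhood, Stirling's formula gives, uniformly,
\[
|\varphi'(\omega_0)|\le CL^Cn^{-\pi\kappa/2}=o(n^{-1/2}),
\]
and this includes $\varphi'=\varphi_0$. Thus (\ref{eq:gap}) also holds with $\varphi'$ in place of $\varphi_0$. Both $F_1$ and $F'$ have uniformly exponential tails. Integrating by parts and cutting at $|x|=L^2$, we find
\[
|\varphi_1(\omega_0)-\varphi'(\omega_0)|\le\omega_0\int|F_1-F'|\,dx\le\omega_0\left(2L^2\|F_1-F'\|+Ce^{-cL^2}\right).
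\]
Since $\ln L=o(Q)$, the third claim follows.
\end{proof}

Any test that accepts the exact $\chi^2$ model $P_0$ with probability $95\%$ must therefore accept $P_1$ with probability at least $70\%$. This answers question d).

\subsection{The minimal time scale separation}

The two bounds combine to give our main result.

\begin{theorem}
\label{thm:main}
Under (\ref{eq:regime}),
\[
c\left[N^{-1/2}+n^{-1/2}e^{(1-o(1))Q}\right]\le R(n,T)\le C\left[N^{-1/2}+n^{-1/2}e^{(1+o(1))Q}\right],
\]
and $\widehat F$ attains the upper bound. Suppose also that $N\to\infty$, and let
\[
\ell(N)=\sqrt{\frac{\ln N\,\ln\ln N}{2H}} .
\]
If $\liminf\,\ln T/\ell(N)>1$, then $R(n,T)$ is of order $N^{-1/2}$. If $\limsup\,\ln T/\ell(N)<1$, then $\sqrt N\,R(n,T)\to\infty$.
\end{theorem}

\begin{proof}
By (A4), $\|F_n-F\|\le8AN^{-1/2}$ with probability at least $7/8$. The upper bound follows from Theorem \ref{thm:upper}.

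For the lower bound we use the two-point argument \cite{tsybakov}. Suppose that the data laws of two models are within total variation $1/4$. Then every estimator has error at least $\|F_0-F_1\|/2$ with probability at least $3/8$ under one of them, so $R\ge\|F_0-F_1\|/2$.

First take $x_i=\gamma_i$ and $x_i=\gamma_i+\theta$, with independent $\xi_i$. The weights in (\ref{eq:gamma}) sum to at least $c\sqrt T$. The second model therefore arises from the first by shifting fewer than $n+T$ of the $\zeta_l$, each by at most $C\theta/\sqrt T$. The relative entropy is at most $C\theta^2N$. Taking $\theta$ to be a small multiple of $N^{-1/2}$ gives $R\ge cN^{-1/2}$. If $\ln T\le L^{2/3}$, Theorem \ref{thm:lower} supplies the second term. If $\ln T>L^{2/3}$, then $Q=o(\ln T)$ and the second term is negligible.

Finally, the ratio of the second term to the first is $\exp[(1+o(1))Q-\frac12\ln T]$, and
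\[
\frac Q{\ln T}=\frac{(\ln N+\ln T)\ln\ln T}{2H(\ln T)^2}.
\]
For fixed $N$ this decreases in $T$ once $\ln T\ge3$. At $\ln T=\sigma\ell(N)$, with $\sigma>0$ fixed, it tends to $1/(2\sigma^2)$. The ratio thus tends to zero above $\sigma=1$ and to infinity below it.
\end{proof}

This answers questions a)--c). For diffusive fluctuations of $\ln\beta$ the threshold is $\ln T\sim\sqrt{\ln N\ln\ln N}$, whereas Proposition \ref{prop:slice} requires $T\ge N^{1/2-o(1)}$ for the histogram.

The result carries over to the choice of a superstatistical class. For any family $\mathcal F$ of laws, the triangle inequality gives
\[
\left|\inf_{G\in\mathcal F}\|\widehat F-G\|-\inf_{G\in\mathcal F}\|F-G\|\right|\le\|\widehat F-F\| .
\]
The K-S ranking of the three classes, computed from $\widehat F$, is therefore correct whenever their true distances differ by more than twice the bound of Theorem \ref{thm:upper}. By Theorem \ref{thm:lower}, below the threshold the distance to the $\chi^2$ class cannot be estimated essentially better by any other method.

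\subsection{Relevance for the sea-level data}

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|r|r|c|c|c|c|}
\hline
Location & $\Delta$ & Slices & (Slices)$^{-1/2}$ & $1/\Delta$ & K-S, $\chi^2$ & K-S, lognormal\\
\hline
Dover & 32 & 20007 & 0.007 & 0.031 & 0.051 & 0.033\\
Heysham & 43 & 13090 & 0.009 & 0.023 & 0.020 & 0.060\\
Liverpool & 47 & 13107 & 0.009 & 0.021 & 0.018 & 0.063\\
Newlyn & 54 & 12126 & 0.009 & 0.019 & 0.038 & 0.087\\
Sheerness & 141 & 3730 & 0.016 & 0.007 & 0.019 & 0.062\\
\hline
\end{tabular}
\end{center}
\caption{Error scales for the non-tidal residual differences, obtained by arithmetic from Tables I and IV of \cite{RB}. The slice length $\Delta$ is in units of 15 minutes. The number of slices is the number of recorded observations divided by $\Delta$.}
\label{tb:sea}
\end{table}

Suppose that $\beta$ is exactly constant on each slice and that the $\xi_i$ are independent. Even then $\ln\langle u^2\rangle_\Delta$ differs from $x$ by a noise term, whose mean and variance are $-1/\Delta$ and $2/\Delta$ to leading order. The histogram is thus distorted at order $1/\Delta$.

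Table \ref{tb:sea} compares this scale with the published figures. At four sites $1/\Delta$ is about two to four times the sampling scale, and is comparable to the reported distance from the $\chi^2$ law. At Dover it exceeds the margin by which the lognormal law wins. These are only comparisons of magnitude, since fitting the mean and variance absorbs part of the distortion. They suggest that the slice method, rather than the length of the record, limits the analysis. A longer record does not reduce this distortion. The estimator $\widehat F$, in contrast, keeps the accuracy $N^{-1/2}$ while $T$ grows more slowly than any power of $N$.

Our theorems do not decide the class at the five gauges. The parameters $m$, $g$ and $r_K$ were chosen to make the proof simple, and for $n\approx6\times10^5$ they give blocks far longer than the slices in the table. The identity (\ref{eq:identity}) holds for every $m>2K$, so much shorter blocks can be used, but we have not tested them on data.

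\section{Conclusion}
\label{sec:concl}

We have determined the optimal K-S error for extracting a superstatistical distribution from a time series, and have given an estimator that attains it without knowing the time scales. The separation needed to do as well, in order of magnitude, as a direct measurement of $\beta$ is $\exp[(1+o(1))\sqrt{\ln N\ln\ln N/(2H)}]$. Below this threshold, small rapid fluctuations of $\beta$ can hide a departure from $\chi^2$-superstatistics that is larger than the sampling error.

The proofs assume local Gaussianity and an exponentially decaying Mellin transform. Assumption (A2) excludes large jumps of $\beta$, and also square-root diffusions, for which $\ln\beta$ moves very fast near $\beta=0$. Relaxing these conditions and tuning the estimator for tide gauge records are natural next steps.

\end{document}
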